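\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[]{A short proof of blow-up for the 1D cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica, Luc\`a, Tzvetkov and Vega found a class of solutions of the 1D cubic NLS, of critical regularity, which blow up in finite time by a loss of phase. We give a short and self-contained proof of their theorem. The pseudo-conformal transformation leads to a cubic equation on the circle with coupling $1/\tau$. We compare its solution at the times $T$ and $T+2\pi$, one period of the free flow apart. By Duhamel's formula the two states differ by a rotation of each Fourier mode, up to an error $O(T^{-2})$, and the theorem follows by summing the errors. The proof uses no Bourgain spaces, divisor bounds or modified energies. It works for Fourier coefficients in $l^{2,s}$ for every $s\geq0$, and gives the asymptotics in the norm of that space.
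\end{abstract}

\maketitle

\section{Introduction}
This note concerns the cubic Schr\"odinger equation on the line,
\begin{equation}\label{NLS}
iu_t+u_{xx}+\sigma|u|^2u=0,
\end{equation}
with $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). The Cauchy problem is well-posed in $L^2$ \cite{T}, in $H^s$ for $s>-\frac12$ \cite{HKV}, and locally in $\mathcal FL^p$ for $2\le p<\infty$ \cite{VV,G}. These results stop short of the scaling invariant spaces $\dot H^{-\frac12}$ and $\mathcal FL^\infty$. The second space contains the explicit solutions
\begin{equation}\label{explicit}
u_\alpha(t,x)=\alpha\,e^{i\sigma|\alpha|^2\log t}\,\frac{e^{i\frac{x^2}{4t}}}{\sqrt t},\qquad \alpha\in\mathbb C,\quad t>0,
\end{equation}
whose phase has no limit at $t=0$ when $\alpha\neq0$ (see \cite{KPV}). Banica, Luc\`a, Tzvetkov and Vega \cite{BLTV} showed that this loss of phase occurs in a whole class of solutions, those for which
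\begin{equation}\label{frame}
w(t,\xi):=e^{it\xi^2}\hat u(t,\xi)\ \mbox{ is $2\pi$-periodic in }\xi.
\end{equation}
Our purpose is to give a simpler proof of their result.

We write $\hat u(\xi)=\int e^{-ix\xi}u(x)\,dx$, $\T=\R/2\pi\Z$, $\langle j\rangle=1+|j|$ and $\|a\|_{l^{2,s}}^2=\sum_j\langle j\rangle^{2s}|a_j|^2$. The $H^s$ norm of a periodic function is the $l^{2,s}$ norm of its Fourier coefficients, and $\T$ carries the measure of total mass one. We call $u$ an \emph{admissible solution} if it satisfies \eqref{frame} with $w\in C((0,1];L^2(\T))$, belongs to $L^3_{loc}((0,1]\times\R)$, and solves \eqref{NLS} in the sense of distributions. The $L^3_{loc}$ condition only says that the nonlinearity is locally integrable.

We start with the qualitative statement, which contains Theorem 1.1 of \cite{BLTV}.

\begin{theorem}\label{soft}
Let $s\geq0$ and let $u_0$ be such that $e^{i\xi^2}\widehat{u_0}(\xi)\in H^s(\T)$. Then \eqref{NLS} has exactly one admissible solution with $u(1)=u_0$. It satisfies $w\in C((0,1];H^s(\T))$ and $u\in C((0,1];\mathcal S'(\R))$, and for each $t\in(0,1]$ the map $w(1)\mapsto w(t)$ is continuous on $H^s(\T)$. If $u_0\neq0$, then neither $u(t)$ nor $w(t)$ has a limit in $\mathcal S'(\R)$ as $t\to0^+$.
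\end{theorem}

The main theorem describes the blow-up. It contains Theorem 1.4 of \cite{BLTV}.

\begin{theorem}\label{main}
Let $s\geq0$, let $f\in H^s(\R/4\pi\Z)$ and set $M=\frac1{4\pi}\int_0^{4\pi}|f|^2$. Then \eqref{NLS} has exactly one admissible solution with $u(1,x)=e^{i\frac{x^2}4}f(x)$. It has the form
\begin{equation}\label{ansatz}
u(t,x)=\sum_{j\in\Z}A_j(t)\frac{e^{i\frac{(x-j)^2}{4t}}}{\sqrt t}=\sqrt{4\pi i}\,\sum_{j\in\Z}A_j(t)\,e^{it\Delta}\delta_j,
\end{equation}
where $A=\{A_j\}\in C((0,1];l^{2,s})$, each $A(t)\in l^{2,s}$ depends continuously on $f\in H^s$, and
\begin{equation}\label{bound}
\sup_{0<t\leq1}\|A(t)\|_{l^{2,s}}\leq C\|f\|_{H^s}.
\end{equation}
Moreover, there is $\{\alpha_j\}\in l^{2,s}$ with $\sum_j|\alpha_j|^2=M$ such that
\begin{equation}\label{blowup}
\big\|\big\{A_j(t)-e^{i\sigma(2M-|\alpha_j|^2)\log t}\alpha_j\big\}_{j\in\Z}\big\|_{l^{2,s}}\leq C\|f\|_{H^s}\,t,\qquad 0<t\leq1.
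\end{equation}
The constant $C$ depends only on $s$ and on an upper bound for $M$.
\end{theorem}

\begin{remark}
In \cite{BLTV} the theorems are stated for $0<s<\frac12$, with an extension to larger $s$ indicated in a remark, and \eqref{blowup} is obtained in $l^\infty$. The case $s=0$ is not covered there. Our uniqueness class contains the Bourgain-space solutions of that paper, since these lie in $L^4_{loc}$. For $w\in C((0,1];H^{\frac16}(\T))$ the $L^3_{loc}$ condition holds automatically, by \eqref{pseudo} below and Sobolev's embedding.
\end{remark}

\begin{remark}
Numerical constants are deliberately omitted in \cite{BLTV}, where $M$ is written $\|f\|_{L^2(0,4\pi)}^2$. The phase printed in Theorem 1.4 there, $(|\alpha_j|^2-2M)\log t$, is the one for $\sigma=-1$. For $\sigma=1$ the opposite sign is forced by \eqref{explicit}, and it is the sign found in \cite[Theorem 2.1]{BVsurvey}.
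\end{remark}

We now describe the proof. As in \cite{BLTV}, we reduce the problem to the large time behavior of
\begin{equation}\label{NLSv}
iv_\tau+v_{yy}+\frac\sigma\tau|v|^2v=0,\qquad \tau\geq\tfrac14,\quad y\in\T.
\end{equation}
In \cite{BLTV} the oscillations of the nonresonant terms are exploited by integrating by parts over long time intervals. This produces time derivatives of the Fourier modes, which are hard to handle at low regularity. Their treatment (Lemmas 2.2 and 2.4--2.6 there) involves Bourgain spaces, the divisor bound, a multiplier estimate and a six-linear estimate based on the $L^6$ Strichartz inequality. The survey \cite{BVsurvey} presents the same argument.

We use instead that $e^{2\pi i\Delta}$ is the identity on $\T$. On $[T,T+2\pi]$ the solution equals its first Picard iterate up to $O(T^{-2})$. At the end of this interval the nonresonant terms of the iterate vanish \emph{exactly}, and the resonant ones rotate each Fourier mode. Rotations preserve all Sobolev norms, and the errors are summable. Thus \eqref{bound} and \eqref{blowup} both follow from the estimate that gives local existence. We prove that estimate in full. Apart from elementary analysis, the only result we quote is M.~Riesz's theorem on partial sums of Fourier series.

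Several of the ideas have a history. Sampling a weakly nonlinear flow at multiples of the linear period is the classical method of stroboscopic averaging, developed for NLS by Castella, Chartier, M\'ehats and Murua \cite{CCMM}. Writing the resonant nonlinearity as an average over a period, and estimating it by Strichartz inequalities, appears in the work of Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. The $L^4$ estimate on the circle is due to Zygmund \cite{Z} and Bourgain \cite{B}. We prove the variant we need by one step of the differentiation by parts of \cite{BIT,GKO}, and we use it in a fixed point argument modeled on \cite{T}. Logarithmic phase corrections go back to \cite{Oz,HN}. Our contribution is to combine these tools so that no long time oscillatory estimate is needed.

The converse problem, in which $\{\alpha_j\}$ is prescribed, was studied in \cite{BV,BrV}. For $s>\frac32$, Theorem \ref{main} provides the information on \eqref{NLS} from which singular solutions of the binormal flow are built in \cite[Theorem 1.6]{BLTV}. We do not revisit that geometric construction; see \cite{BLTV2} for later developments.

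Section \ref{sec:main} proves Theorem \ref{main}, and Section \ref{sec:soft} deduces Theorem \ref{soft} from it.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The periodic equation}\label{ssec:eq}
Since $e^{it\Delta}\delta_j=(4\pi it)^{-\frac12}e^{i\frac{(x-j)^2}{4t}}$ has Fourier transform $e^{-it\xi^2-ij\xi}$, condition \eqref{frame} with $w(t)\in H^s(\T)$ is equivalent to \eqref{ansatz} with $A(t)\in l^{2,s}$, and
\begin{equation}\label{wA}
w(t,\xi)=\sqrt{4\pi i}\,\sum_jA_j(t)e^{-ij\xi}.
\end{equation}
Expanding $(x-j)^2$, we rewrite \eqref{ansatz} as
\begin{equation}\label{pseudo}
u(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,\overline v\Big(\frac1{4t},\frac x{2t}\Big),\qquad v(\tau,y)=\sum_jB_j(\tau)e^{-ij^2\tau+ijy},\qquad B_j(\tau)=\overline{A_j\Big(\frac1{4\tau}\Big)}.
\end{equation}
With $\tau=\frac1{4t}$ and $y=\frac x{2t}$, the chain rule gives
$$iu_t+u_{xx}+\sigma|u|^2u=\frac{e^{i\frac{x^2}{4t}}}{4t^{5/2}}\;\overline{\Big(iv_\tau+v_{yy}+\frac\sigma\tau|v|^2v\Big)}.$$
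Hence $u$ is an admissible solution if and only if $v$ solves \eqref{NLSv} in the sense of distributions and
\begin{equation}\label{class}
v\in C([\tfrac14,\infty);L^2(\T))\cap L^3_{loc}([\tfrac14,\infty)\times\T).
\end{equation}
The datum becomes $v(\frac14,y)=\overline{f(2y)}$, so that $\|v(\frac14)\|_{L^2}^2=M$ and $\|v(\frac14)\|_{H^s}=\|f\|_{H^s}$. We also have $\|v(\tau)\|_{H^s}=\|B(\tau)\|_{l^{2,s}}$.

\subsection{Construction of $v$ in Lebesgue spaces}\label{ssec:constr}
Let $I=[T,T']$ with $T\geq\frac14$ and $0<|I|\leq2\pi$. For functions of $(\tau,y)$ we write $L^p$ for $L^p(I\times\T)$.

\begin{lemma}\label{L4}
Let $v\in C(I;L^2(\T))$ solve $v_\tau=iv_{yy}+F$ with $F\in L^1$. Then
$$\|v\|_{L^4}\leq C|I|^{\frac1{20}}K,\qquad\mbox{where }K=\|v\|_{L^\infty L^2}+\|F\|_{L^1}.$$
\end{lemma}

\begin{proof}
The functions $B_k(\tau)=e^{ik^2\tau}\hat v(\tau,k)$ are absolutely continuous, with $B_k'=e^{ik^2\tau}\hat F(\tau,k)$. Thus
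$$\sup_{\tau\in I}\|B(\tau)\|_{l^2}\leq K,\qquad \int_I\|B'(\tau)\|_{l^\infty}\,d\tau\leq K.$$
We use only these two bounds, which survive truncation in $k$. By Fatou's lemma we may therefore assume that only finitely many $B_k$ are nonzero. The identity
\begin{equation}\label{phase}
k^2-(k+p)^2-(k+q)^2+(k+p+q)^2=2pq
\end{equation}
gives
$$\|v\|_{L^4}^4=\sum_{k,p,q}\int_Ie^{-2ipq\tau}\,\Pi_{kpq}(\tau)\,d\tau,\qquad \Pi_{kpq}=B_k\,\overline{B_{k+p}}\,\overline{B_{k+q}}\,B_{k+p+q}.$$
The terms with $pq=0$ contribute at most $2|I|K^4$. Set $h_p=|p|^{-\frac45}$ for $p\neq0$ and $h_0=0$, so that $h\in l^{\frac43}$. For $pq\neq0$, the primitive of $e^{-2ipq\tau}$ vanishing at $T$ is bounded on $I$ by $\min\{|I|,|pq|^{-1}\}\leq|I|^{\frac15}h_ph_q$. After an integration by parts, these terms contribute at most
$$|I|^{\frac15}\sum_{k,p,q}h_ph_q\Big(|\Pi_{kpq}(T')|+\int_I|\Pi_{kpq}'|\,d\tau\Big).$$
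In each product we bound one factor by its $l^\infty$ norm, choosing the differentiated factor if there is one. The other three have indices $j$, $j\pm p$ and $j\pm q$ for a suitable $j$. By the inequalities of Cauchy--Schwarz and Young, their sum against $h_ph_q$ is
$$\sum_j|B_j|\,(h*|B|)_j^2\leq\|B\|_{l^2}\big\|h*|B|\big\|_{l^4}^2\leq\|h\|_{l^{4/3}}^2K^3.$$
Hence $\|v\|_{L^4}^4\leq C|I|^{\frac15}K^4$.
\end{proof}

Let $X=C(I;L^2(\T))\cap L^4$, with $\|v\|_X=\|v\|_{L^\infty L^2}+\|v\|_{L^4}$, and put
$$z_g(\tau)=e^{i(\tau-T)\Delta}g,\qquad DF(\tau)=\int_T^\tau e^{i(\tau-\tau')\Delta}F(\tau')\,d\tau'.$$
Then
\begin{equation}\label{strichartz}
\|z_g\|_X\leq C\|g\|_{L^2},\qquad \|DF\|_X\leq C|I|^{\frac1{20}}\|F\|_{L^{4/3}}.
\end{equation}
Indeed, Lemma \ref{L4} with $F=0$ gives $\|z_g\|_{L^4}\leq C|I|^{\frac1{20}}\|g\|_{L^2}$. For smooth $F$, the identity $\langle DF(\tau),z_g(\tau)\rangle=\int_T^\tau\langle F,z_g\rangle\,d\tau'$ then bounds $DF$ in $L^\infty L^2$ by duality, and Lemma \ref{L4} bounds it in $L^4$. The general case follows by density.

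We measure regularity by the decay of Fourier tails. Let $Q_n$ be the projection on the modes $\langle k\rangle\geq3^n$, and $P_n=\mathrm{Id}-Q_n$; in particular $Q_0=\mathrm{Id}$. By M.~Riesz's theorem \cite[Ch.~VII]{Zbook}, the partial sum operators $P_n$ are uniformly bounded on $L^4(\T)$ and converge strongly to the identity. Define Banach spaces $X^s\subset X$ by $X^0=X$ and
$$\|v\|_{X^s}^2=\sum_{n\geq0}9^{ns}\|Q_nv\|_X^2,\qquad s>0.$$
For $s>0$ the quantity $\sum_n9^{ns}\|Q_ng\|_{L^2}^2$ is equivalent to $\|g\|_{H^s}^2$, and $P_nv\to v$ in $X^s$ for every $v\in X^s$. So for all $s\geq0$ the space $X^s$ embeds in $C(I;H^s)$, and $\|z_g\|_{X^s}\leq C\|g\|_{H^s}$.

\begin{lemma}\label{trilinear}
For $s\geq0$ and $a\in L^\infty(I)$,
$$\|D(a\,v_1\overline{v_2}v_3)\|_{X^s}\leq C(s)|I|^{\frac1{20}}\|a\|_{L^\infty}\sum_{i=1}^3\|v_i\|_{X^s}\prod_{j\neq i}\|v_j\|_X.$$
\end{lemma}

\begin{proof}
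For $s=0$ this is \eqref{strichartz} and H\"older's inequality. For $s>0$, note that $Q_{n+1}$ commutes with $D$ and annihilates $(P_nv_1)(\overline{P_nv_2})(P_nv_3)$. We may therefore replace $v_1\overline{v_2}v_3$ by
$$(Q_nv_1)\,\overline{v_2}\,v_3+(P_nv_1)(\overline{Q_nv_2})\,v_3+(P_nv_1)(\overline{P_nv_2})(Q_nv_3)$$
in $Q_{n+1}D(a\,v_1\overline{v_2}v_3)$. As the projections are uniformly bounded on $X$, we get
$$\|Q_{n+1}D(a\,v_1\overline{v_2}v_3)\|_X\leq C|I|^{\frac1{20}}\|a\|_{L^\infty}\sum_{i=1}^3\|Q_nv_i\|_X\prod_{j\neq i}\|v_j\|_X.$$
Multiply by $3^{(n+1)s}$ and take the $l^2$ norm in $n\geq0$. The term with $Q_0$ is covered by the case $s=0$.
\end{proof}

Given $R,\Lambda>0$, we use on $X^s$ the equivalent norm
$$\|v\|_*=R^{-1}\|v\|_X+\Lambda^{-1}\|v\|_{X^s}.$$
If $\|g\|_{L^2}\leq R$ and $\|g\|_{H^s}\leq\Lambda$, the estimates above give
\begin{equation}\label{key}
\|z_g\|_*\leq C_0,\qquad \|D(a\,v_1\overline{v_2}v_3)\|_*\leq C_0R^2|I|^{\frac1{20}}\|a\|_{L^\infty}\|v_1\|_*\|v_2\|_*\|v_3\|_*,
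\end{equation}
where $C_0$ depends only on $s$. From now on, constants $C$ depend only on $s$ and $R$. In particular they do not depend on $\Lambda$.

\begin{lemma}\label{local}
Let $\|g\|_{L^2}\leq R$ and $\|g\|_{H^s}\leq\Lambda$, and assume that
$$\varepsilon:=T^{-1}|I|^{\frac1{20}}\leq c:=(24\,C_0^3R^2)^{-1}.$$
Then \eqref{NLSv} has a solution $v\in X^s$ on $I$ with $v(T)=g$ and
\begin{equation}\label{close}
\|v\|_*\leq2C_0,\qquad\|v-z_g\|_*\leq C\varepsilon.
\end{equation}
The map $g\mapsto v$ is Lipschitz from this subset of $H^s$ to $X^s$, and $\|v(\tau)\|_{L^2}=\|g\|_{L^2}$ on $I$.
\end{lemma}

\begin{proof}
By \eqref{key}, the map $v\mapsto z_g+i\sigma D(\tau^{-1}|v|^2v)$ sends the ball $\|v\|_*\leq2C_0$ into itself, with Lipschitz constant at most $12C_0^3R^2\varepsilon\leq\frac12$. Its fixed point satisfies \eqref{close}, and two fixed points satisfy $\|v-\tilde v\|_*\leq2\|z_{g-\tilde g}\|_*$. Finally,
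$$\|P_nv(\tau)\|_{L^2}^2-\|P_ng\|_{L^2}^2=2\,\mathrm{Re}\int_T^\tau\frac{i\sigma}{\tau'}\,\langle|v|^2v,P_nv\rangle\,d\tau'.$$
The right-hand side tends to zero as $n\to\infty$, because $P_nv\to v$ in $L^4$ and $\langle|v|^2v,v\rangle$ is real.
\end{proof}

Fix $R>0$ with $M\leq R^2$. Since the mass is conserved and $T\geq\frac14$, we can iterate Lemma \ref{local} with a time step depending only on $s$ and $R$. We obtain a solution $v\in C([\frac14,\infty);H^s)$ in the class \eqref{class}, with $\|v(\tau)\|_{L^2}^2=M$ and with $v(\tau)\in H^s$ depending continuously on $f$. Taking $\Lambda=\|g\|_{H^s}$ at each step, we also get
\begin{equation}\label{finite}
\sup_{\frac14\leq\tau\leq T}\|v(\tau)\|_{H^s}\leq C(s,R,T)\|f\|_{H^s}.
\end{equation}

For uniqueness, let $\tilde v$ be another solution in the class \eqref{class} with the same datum. Its nonlinearity is locally in $L^1$, so Lemma \ref{L4} gives $\tilde v\in X$ on every $I$, and Duhamel's formula holds mode by mode. If $v(T)=\tilde v(T)$, then \eqref{strichartz} yields
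$$\|v-\tilde v\|_X\leq C|I|^{\frac1{20}}\big(\|v\|_X+\|\tilde v\|_X\big)^2\|v-\tilde v\|_X.$$
So $v=\tilde v$ on $I$ when $|I|$ is small, and by continuity $v=\tilde v$ for all times.

\subsection{The $B_j$'s after one period}
We may assume $f\neq0$. Let $T_0=\max\{1,(2\pi)^{\frac1{20}}/c\}$. For $T\geq T_0$, Lemma \ref{local} applies on the whole period $I=[T,T+2\pi]$. The following lemma is the main step of the proof.

\begin{lemma}\label{period}
For $T\geq T_0$ and $k\in\Z$,
\begin{equation}\label{rotation}
B_k(T+2\pi)=e^{i\sigma(2M-|B_k(T)|^2)\log\frac{T+2\pi}T}B_k(T)+r_k(T),
\end{equation}
where $\|r(T)\|_{l^2}\leq CT^{-2}$ and $\|r(T)\|_{l^{2,s}}\leq CT^{-2}\|B(T)\|_{l^{2,s}}$. Moreover,
\begin{equation}\label{between}
\|B(\tau)-B(T)\|_{l^{2,s}}\leq CT^{-1}\|B(T)\|_{l^{2,s}},\qquad T\leq\tau\leq T+2\pi.
\end{equation}
\end{lemma}

\begin{proof}
Take $g=v(T)$, $\Lambda=\|g\|_{H^s}$ and $z=z_g$. By \eqref{close} we have $\|v-z\|_*\leq CT^{-1}$, which gives \eqref{between}. Write Duhamel's formula as
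$$v=z+\frac{i\sigma}TD(|z|^2z)+E,\qquad E=i\sigma D\Big(\Big(\frac1\tau-\frac1T\Big)|z|^2z+\frac1\tau\big(|v|^2v-|z|^2z\big)\Big).$$
Since $|\tau^{-1}-T^{-1}|\leq2\pi T^{-2}$ on $I$, estimates \eqref{key} and \eqref{close} give $\|E\|_*\leq CT^{-2}$.

We evaluate at time $T+2\pi$, where $z(T+2\pi)=g$. Let $g_k$ be the Fourier coefficients of $g$. By \eqref{phase}, the $k$-th coefficient of $D(|z|^2z)(T+2\pi)$ is
$$\sum_{p,q}g_{k+p}\,g_{k+q}\,\overline{g_{k+p+q}}\int_0^{2\pi}e^{2ipq\tau}\,d\tau=2\pi\big(2\|g\|_{L^2}^2-|g_k|^2\big)g_k,$$
because the integral vanishes unless $pq=0$. This computation is valid for trigonometric polynomials, and the resulting formula extends to $g\in L^2$ by Lemma \ref{trilinear}. With $\theta_k=\sigma(2M-|g_k|^2)$ we obtain
$$\hat v(T+2\pi,k)=\Big(1+\frac{2\pi i\theta_k}T\Big)g_k+\hat E(T+2\pi,k).$$
As $|\theta_k|\leq2R^2$, the factor in front of $g_k$ differs from $e^{i\theta_k\log\frac{T+2\pi}T}$ by at most $CT^{-2}$. Multiplying by $e^{ik^2(T+2\pi)}=e^{ik^2T}$ gives \eqref{rotation}.
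\end{proof}

\subsection{The limit of the $B_j$'s}
We apply Lemma \ref{period} at the times $\tau_\nu=T_0+2\pi\nu$, $\nu\geq0$, and use that $\sum_{\mu\geq\nu}\tau_\mu^{-2}\leq C\tau_\nu^{-1}$.

First, \eqref{rotation} gives
$$\|B(\tau_{\nu+1})\|_{l^{2,s}}\leq(1+C\tau_\nu^{-2})\|B(\tau_\nu)\|_{l^{2,s}}.$$
The product of these factors converges. Together with \eqref{finite} and \eqref{between}, this shows that $\|B(\tau)\|_{l^{2,s}}\leq C\|f\|_{H^s}$ for all $\tau\geq\frac14$, which is \eqref{bound}.

Next, \eqref{rotation} gives $\big||B_k(\tau_{\nu+1})|-|B_k(\tau_\nu)|\big|\leq C\tau_\nu^{-2}$. So $|B_k(\tau_\nu)|$ has a limit $\rho_k\leq R$, and
$$\sup_k\big||B_k(\tau_\nu)|^2-\rho_k^2\big|\leq C\tau_\nu^{-1}.$$

Finally, set $\Gamma_k(\tau)=e^{-i\sigma(2M-\rho_k^2)\log4\tau}B_k(\tau)$. Using \eqref{rotation} once more,
$$|\Gamma_k(\tau_{\nu+1})-\Gamma_k(\tau_\nu)|\leq\frac{2\pi}{\tau_\nu}\,\big||B_k(\tau_\nu)|^2-\rho_k^2\big|\,|B_k(\tau_\nu)|+|r_k(\tau_\nu)|.$$
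The right-hand side has $l^{2,s}$ norm at most $C\|f\|_{H^s}\tau_\nu^{-2}$. Hence $\Gamma(\tau_\nu)$ converges in $l^{2,s}$ to some $\beta$, with $|\beta_k|=\rho_k$ and $\sum_k|\beta_k|^2=M$, and
\begin{equation}\label{limit}
\|\Gamma(\tau)-\beta\|_{l^{2,s}}\leq C\|f\|_{H^s}\,\tau^{-1}
\end{equation}
holds for $\tau=\tau_\nu$. It extends to $[\tau_\nu,\tau_{\nu+1}]$ by \eqref{between}, since the phase in $\Gamma_k$ varies by at most $C\tau_\nu^{-1}$ on this interval. On $[\frac14,T_0]$ it follows from \eqref{bound}.

By \eqref{pseudo}, $A_k(t)=e^{i\sigma(2M-\rho_k^2)\log t}\,\overline{\Gamma_k(\frac1{4t})}$. Thus \eqref{limit} is \eqref{blowup} with $\alpha_k=\overline{\beta_k}$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{soft}}\label{sec:soft}
Define $A(1)\in l^{2,s}$ by \eqref{wA}, with $w(1,\xi)=e^{i\xi^2}\widehat{u_0}(\xi)$. By \S\ref{ssec:eq},
$$u_0(x)=e^{i\frac{x^2}4}f(x),\qquad f(x)=\sum_jA_j(1)e^{i\frac{j^2}4}e^{-i\frac{jx}2},$$
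and $w(1)\mapsto f$ is a multiple of an isometry between the $H^s$ spaces. So existence, uniqueness and the continuity properties of $w$ follow from Theorem \ref{main}.

For $\varphi\in\mathcal S(\R)$, formula \eqref{ansatz} gives
$$\int u(t,x)\varphi(x)\,dx=\sqrt{4\pi i}\,\sum_jA_j(t)\,(e^{it\Delta}\varphi)(j).$$
The map $t\mapsto\{(e^{it\Delta}\varphi)(j)\}_{j\in\Z}$ is continuous from $[0,1]$ to $l^2$. Hence $u\in C((0,1];\mathcal S'(\R))$, and \eqref{blowup} shows that $u$ concentrates on the integers:
$$u(t)-\sqrt{4\pi i}\,\sum_je^{i\sigma(2M-|\alpha_j|^2)\log t}\alpha_j\,\delta_j\longrightarrow0\quad\mbox{in }\mathcal S'(\R),\qquad t\to0^+.$$
By \eqref{wA} and \eqref{blowup}, the same is true with $u(t)$ replaced by the inverse Fourier transform of $w(t)$.

If $u_0\neq0$, then $\sum_j|\alpha_j|^2=M>0$. Choose $k$ with $\alpha_k\neq0$, and a test function equal to $1$ at $k$ and to $0$ at the other integers. Since $2M-|\alpha_k|^2\geq M>0$, the function $e^{i\sigma(2M-|\alpha_k|^2)\log t}\alpha_k$ has no limit as $t\to0^+$. Therefore neither $u(t)$ nor $w(t)$ converges in $\mathcal S'(\R)$. \qed

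\end{document}
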